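\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\asdim}{asdim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{IntroArc}{Corollary~\ref{Cor:Arc}}
\newtheorem*{IntroDisk}{Corollary~\ref{Cor:Disk}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\begin{document}

\title[Linear bounds for asymptotic dimensions]{Linear bounds for the asymptotic dimensions of arc graphs and disk graphs}
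\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the asymptotic dimensions of the arc graphs and disk graphs linearly in the complexity of the surface. For arc graphs of planar surfaces the bound is exact.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotic dimension is Gromov's coarse version of covering dimension~\cite{Gromov}. For the curve graph of a surface $S=S_{g,b}$ it is finite, by work of Bell and Fujiwara~\cite{BF}. Bestvina and Bromberg~\cite{BB} bounded it by $4g+b-3$, and by $4g-4$ when $S$ is closed. With Rasmussen they have since given a second approach~\cite{BBR}.

For the arc graph $\calA(S,\Delta)$, and for the disk graph $\calD(M,S)$ of a compression body, the known upper bounds are quadratic. Fujiwara and Schleimer~\cite{FS} embedded each graph in a product of quasi-trees of curve graphs, with one factor for each complexity of witness. Summing over the factors, they obtained the bound
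\[
\frac{(4g+b)(4g+b-3)}{2}-2,
\]
and they asked how tight it is. For a handlebody, Hamenst\"adt~\cite{Ham} had earlier obtained the bound $(3g-3)(6g-2)$. In the other direction, Kopreski~\cite{Kop} used work of Gabai~\cite{Gabai} to give a linear lower bound for the arc graphs.

Here we treat witnesses of all complexities at once, and obtain linear upper bounds. We assume throughout that $3g+b-3\geq 1$.

\begin{IntroArc}
Suppose that $\Delta$ is a non-empty union of boundary components of $S=S_{g,b}$. Then
\[
2g+b-3\;\leq\;\asdim\calA(S,\Delta)\;\leq\;4g+b-3.
\]
In particular, if $S$ is planar then $\asdim\calA(S,\Delta)=b-3$.
\end{IntroArc}

\noindent
The upper bound is new; the lower bound is Kopreski's.

\begin{IntroDisk}
Suppose that $M$ is a non-trivial spotless compression body whose upper boundary is $S=S_{g,b}$. Then
\[
\asdim\calD(M,S)\leq
\begin{cases}
6g+2b-6, & \text{if } b>0,\\
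6g-4, & \text{if } b=0.
\end{cases}
\]
If $M$ is a handlebody and $S=\bdy M$, then also $\asdim\calD(M,S)\geq g-2$.
\end{IntroDisk}

So the true order of growth is linear, both for arc graphs and for disk graphs of handlebodies. The arc bound is smaller than that of~\cite{FS} except on $S_{0,4}$, where the dimension is one. The disk bound is smaller except on $S_{0,4}$ and $S_{0,5}$.

Both proofs cover large metric spheres, a strategy going back to Gromov that is also used in~\cite{BF}. For arcs, we label each arc by a point on its unicorn path, in the sense of Hensel, Przytycki, and Webb~\cite{HPW}. Nearby arcs with different labels must fork in different triangles of a fixed decomposition of $S$. This count is suggested by Bavard and Walker's description of the boundary of the ray graph by cliques of rays~\cite{BW}.

For disks, we label each disk by an initial segment of a separatrix, and we colour it according to which separatrices end early for nearby disks. Stratifying by such coincidences is in the spirit of~\cite{Gabai,BB,BBR}. We control them by puncturing $S$ at the possible endpoints of separatrices and finding a single subsurface that they all miss. Here we use ideas from~\cite{RS,BHW} on adding marked points, and the theorems of Masur and Schleimer~\cite{MS} and of Vokes~\cite{Vokes}.

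We do not determine the exact dimensions in positive genus.

\begin{question}
What is $\asdim\calA(S,\Delta)$ when $g>0$? Does it depend on $\Delta$?
\end{question}

\section{Background}

\subsection{Asymptotic dimension}

A family of metric spaces has asymptotic dimension at most $n$, \emph{uniformly}, if for every $R$ there is a $D$ as follows. Each member has a cover by sets of diameter at most $D$, and each subset of diameter at most $R$ meets at most $n+1$ of these sets. Applied to a single space, this defines $\asdim$. It is a quasi-isometry invariant, and it does not increase on passing to a subspace. The dimension of a finite union is the maximum of the dimensions of the pieces. See~\cite{BD} for these facts.

Suppose that $Y$ is a set of vertices in a connected graph with basepoint $o$. We write $|x|=d(o,x)$. For integers $r\geq0$ and $R\geq1$ we call
\[
Y(r,R)=\{x\in Y : r\leq |x|\leq r+R\}
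\]
a \emph{shell}.

\begin{lemma}\label{Lem:Shell}
Suppose that for every $R$ there is a $D$ with the following property. Each shell $Y(r,R)$ has a partition into sets of diameter at most $D$, so that each subset of diameter at most $R$ meets at most $k$ of them. Then $\asdim Y\leq k$.
\end{lemma}

\begin{proof}
The Hurewicz theorem of Brodskiy, Dydak, Levin, and Mitra~\cite{BDLM} includes the following statement. If $f\colon Y\to\mathbb R$ is Lipschitz, and if the preimages of the intervals of any fixed length have asymptotic dimension at most $k-1$ uniformly, then $\asdim Y\leq k$. Apply this to $f(x)=|x|$.
\end{proof}

\subsection{Hyperbolic graphs}

We write $[x,y]$ for a geodesic. The Gromov product is $(y|z)_x=\frac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr)$.

\begin{fact}[{\cite[Proposition~3.1]{Bowditch}}]\label{Fac:Guess}
Suppose that to each pair $x,y$ of vertices of a connected graph we assign a connected subgraph $L(x,y)$ containing them. Suppose that $L(x,y)$ has diameter at most $h$ whenever $d(x,y)\leq1$. Suppose also that $L(x,y)$ always lies in the $h$--neighbourhood of $L(x,z)\cup L(z,y)$. Then the graph is hyperbolic, and the Hausdorff distance from $L(x,y)$ to $[x,y]$ is bounded in terms of $h$.
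\end{fact}

A coarsely Lipschitz map $f$ between hyperbolic graphs is \emph{aligned} if, whenever $y\in[x,x']$, the image $f(y)$ is within a bounded distance of $[f(x),f(x')]$. These are the alignment preserving maps of Dowdall and Taylor~\cite{DT}. Quasi-isometric embeddings are aligned, by the Morse lemma. A composition of aligned maps is aligned. In both cases the constants depend only on the given ones.

\subsection{Surfaces, curves, and arcs}

The surface $S=S_{g,b}$ is connected and oriented, with genus $g$ and with $b$ boundary components. Its complexity is $\xi(S)=3g+b-3$. We treat boundary components as punctures whenever convenient. Arcs and curves are simple and essential, curves are non-peripheral, and we usually identify them with their isotopy classes. Their geometric intersection number is $i(\cdot,\cdot)$.

The vertices of $\calA(S,\Delta)$ are the arcs with both ends in $\Delta$, and edges record disjointness. We write $\calA(S)$ when $\Delta=\bdy S$. The curve graph $\calC(S)$ is defined in the same way using curves, with the usual Farey adjacency when $\xi(S)=1$. It is hyperbolic~\cite{MM1}.

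An arc or curve \emph{misses} an essential subsurface $Z$ if it can be isotoped off $Z$. Otherwise it \emph{cuts} $Z$. Suppose that $\xi(Z)\geq1$. We write $\pi_Z$ for subsurface projection to $\calC(Z)$, and $d_Z$ for the distance between projections~\cite{MM2}. If $\alpha$ and $\beta$ both cut $Z$, then $d_Z(\alpha,\beta)$ is bounded in terms of $i(\alpha,\beta)$.

\subsection{Unicorns}

Suppose that $\alpha$ and $\beta$ are arcs in minimal position. Choose an end of each. Suppose that $\alpha'\subset\alpha$ and $\beta'\subset\beta$ start at these ends, finish at a common point, and are otherwise disjoint. Then $\alpha'\cup\beta'$ is an essential arc, called a \emph{unicorn}. The common point is its \emph{corner}. We also count $\alpha$ and $\beta$ as unicorns.

We use two facts from~\cite[Section~3]{HPW}. First, for fixed ends, listing the unicorns by increasing $\alpha'$ gives a path from $\beta$ to $\alpha$ in the arc graph. This is the \emph{unicorn path}. Second, for any third arc $\gamma$, each unicorn of $\alpha$ and $\beta$ is disjoint from a unicorn of $\alpha$ and $\gamma$, or from one of $\gamma$ and $\beta$. The next lemma is essentially contained in~\cite{HPW}.

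\begin{lemma}\label{Lem:Unicorn}
There is an integer $U$ as follows. Suppose that $u$ is a unicorn of $\alpha$ and $\beta$.
\begin{enumerate}
\item If $\alpha,\beta\in\calA(S,\Delta)$, then $u$ is within $U$ of $[\alpha,\beta]$ in $\calA(S,\Delta)$.
\item In $\calC(S)$, the projection $\pi_S(u)$ is within $U$ of $[\pi_S(\alpha),\pi_S(\beta)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L(\alpha,\beta)$ be spanned by all unicorns of $\alpha$ and $\beta$. Their ends are among those of $\alpha$ and $\beta$, so Fact~\ref{Fac:Guess} gives (1). For (2), add to $\calA(S)$ an edge between any two arcs that are disjoint from a common curve. Then $\pi_S$ is a quasi-isometry from the new graph to $\calC(S)$. A curve disjoint from $\alpha$ and $\beta$ is disjoint from all of their unicorns. So Fact~\ref{Fac:Guess} applies again.
\end{proof}

\begin{lemma}\label{Lem:UnicornProject}
Suppose that a unicorn $u$ of $\alpha$ and $\beta$ cuts a subsurface $Z$ with $\xi(Z)\geq1$. Then $\pi_Z(u)$ is within a bounded distance of a geodesic having both endpoints in $\pi_Z(\alpha)\cup\pi_Z(\beta)$.
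\end{lemma}

\begin{proof}
Put $\bdy Z$ in minimal position with $\alpha$ and $\beta$. An innermost bigon between $\bdy Z$ and $u$ is then a triangle with sides in $\alpha$, $\beta$, and $\bdy Z$. Pushing $\bdy Z$ across it preserves minimal position. So we may assume that $\bdy Z$ is also in minimal position with $u$.

If some component of $u\cap Z$ avoids the corner, then it is a component of $\alpha\cap Z$ or of $\beta\cap Z$, and we are done. Otherwise $\nu=u\cap Z$ is an essential arc made from subarcs of components $\alpha_0$ of $\alpha\cap Z$ and $\beta_0$ of $\beta\cap Z$. These form no bigons, but they may form half-bigons with $\bdy Z$. Remove innermost half-bigons one at a time, by sliding endpoints. Each slide deletes one crossing. If that crossing is not the corner, then $\nu$ persists in the same isotopy class. If it is the corner then $\nu$, being essential, is isotopic to or disjoint from one of $\alpha_0$ and $\beta_0$. Now apply Lemma~\ref{Lem:Unicorn}(2) in $Z$.
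\end{proof}

\subsection{Witnesses and disk graphs}

Suppose that $\calG$ is a graph whose vertices are curves in $S$. An essential subsurface is a \emph{witness} for $\calG$ if every vertex cuts it.

\begin{definition}\label{Def:Enough}
Suppose that $\calG$ is connected and hyperbolic. We say that $\calG$ has \emph{enough witnesses} if there is a family of witnesses $X$, each with $\xi(X)\geq1$, satisfying the following.
\begin{enumerate}
\item The maps $\pi_X\colon\calG\to\calC(X)$ are aligned, with constants independent of $X$.
\item For every $K$ there is a $T$ so that, if $d(x,y)\geq T$, then $d_X(x,y)\geq K$ for some $X$ in the family.
\end{enumerate}
\end{definition}

A \emph{compression body} $M$ with upper boundary $S$ is built from $S\times[0,1]$ by attaching two-handles and three-handles along $S\times\{0\}$. It is \emph{non-trivial} if its lower boundary is not homeomorphic to $S$. It is \emph{spotless} if no component of its lower boundary is a sphere or a disk. The vertices of $\calD(M,S)$ are the isotopy classes of essential disks with boundary in $S$, and edges record disjointness. We identify each disk with its boundary curve.

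\begin{theorem}[Masur--Schleimer]\label{Thm:MS}
Suppose that $M$ is non-trivial and spotless. Then $\calD(M,S)$ is connected and hyperbolic, and it has enough witnesses.
\end{theorem}

Here is how to extract this from~\cite{MS}, where witnesses are called holes. Take the witnesses in which $\calD(M,S)$ has large projection. None is an annulus~\cite[Theorem~10.1]{MS}. The distance estimate~\cite[Theorem~19.9]{MS} holds for every sufficiently large threshold, and this gives (2). In the proof of hyperbolicity~\cite[Section~20]{MS}, any two disks are joined by a path whose projection to every witness is a uniform unparametrised quasi-geodesic. These paths are shown to satisfy the hypotheses of Fact~\ref{Fac:Guess}. So they are uniformly close to geodesics, and this gives (1).

\begin{theorem}[Vokes]\label{Thm:Vokes}
Suppose that $\calK$ is a connected graph of curves on which the pure mapping class group acts, and that adjacent vertices have bounded intersection number. Suppose that no witness is an annulus and that no two witnesses are disjoint. Then $\calK$ is hyperbolic and has enough witnesses.
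\end{theorem}

Indeed, by~\cite[Theorem~1.1 and Corollary~1.5]{Vokes} the graph $\calK$ is hyperbolic, and it is hierarchically hyperbolic with respect to its witnesses. Property (2) is the uniqueness axiom. Property (1) follows from the existence of hierarchy paths~\cite[Theorem~4.4]{BHS} and the Morse lemma.

\section{Bound for the arc graph}

In this section we prove the following.

\begin{theorem}\label{Thm:Arc}
Suppose that $\Delta$ is a non-empty union of boundary components of $S=S_{g,b}$. Then $\asdim\calA(S,\Delta)\leq 4g+b-3$.
\end{theorem}

We give $S$ a complete hyperbolic metric of finite area, and we realise arcs as geodesics. Distances between arcs are measured in $\calA(S,\Delta)$. Set $t=4g+b-3$.

\subsection{Loops}

Fix a puncture $p\in\Delta$. A \emph{loop} is an arc with both ends at $p$. We orient each loop once and for all. A \emph{prefix} of a loop is an initial subarc.

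Every vertex of $\calA(S,\Delta)$ is equal or adjacent to one having an end at $p$. An arc from $p$ to another puncture is disjoint from the loop encircling it. So every vertex is within distance two of a loop, and it suffices to bound the dimension of the set of loops.

A maximal collection $\calT$ of disjoint loops cuts $S$ into \emph{regions}. There are $b-1$ once-punctured monogons and, by counting area, exactly $t$ ideal triangles. Suppose that $c$ is a corner of one of the triangles. Let $Y(\calT,c)$ be the set of loops that leave $p$ through the interior of $c$.

\begin{lemma}\label{Lem:Charts}
There are finitely many sets $Y(\calT,c)$ whose union contains all but finitely many loops.
\end{lemma}

\begin{proof}
Fix $\calT$. A loop not in $\calT$ leaves $p$ through a corner of a triangle or of a monogon. A monogon, together with the adjacent triangle, forms a once-punctured bigon. Replace the loop inside this bigon by the one based at its other vertex. In the new collection, the corner of the old monogon lies inside a corner of a triangle.
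\end{proof}

So we fix $\calT$, a triangle $\Theta_0$, and a corner $c$ of $\Theta_0$. We must show that $Y=Y(\calT,c)$ has dimension at most $t$. As the basepoint $o$ we take a loop of $\calT$.

\subsection{Labels}

Fix $R$ and set $T=R+U+3$. If $r\leq T$ then the shell $Y(r,R)$ has diameter at most $2(T+R)$. So suppose that $r>T$.

For $x\in Y(r,R)$, consider the unicorn path from $o$ to $x$ determined by their initial ends. The \emph{label} $\ell(x)$ is the first vertex on this path with $|\ell(x)|=r-T$. By Lemma~\ref{Lem:Unicorn} we have $d(x,\ell(x))\leq T+R+2U$. So the labels partition the shell into sets of diameter at most $2(T+R+2U)$. By Lemma~\ref{Lem:Shell}, the theorem reduces to the following.

\begin{proposition}\label{Prop:Count}
Suppose that $x_1,\dots,x_k\in Y(r,R)$ have distinct labels and are pairwise within distance $R$. Then $k\leq t$.
\end{proposition}

Let $s_i$ be the prefix of $x_i$ used in $\ell(x_i)$. It ends at the corner $z_i\in o$. Let $z_a$ be the first of these corners along $o$. Let $J$ be the part of $o$ strictly before $z_a$. Then every $s_i$ is disjoint from $J$. The label $\lambda=\ell(x_a)$ is the union of $s_a$ and $J$.

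\begin{lemma}\label{Lem:Disjoint}
Each $x_i$ meets $J$. The prefixes $\hat s_i\supset s_i$, ending at the first points of $x_i$ on $J$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $u$ is one of the $x_i$, or is a unicorn of two of them. By Lemma~\ref{Lem:Unicorn} we have $|u|\geq r-R-U=|\lambda|+3$. Arcs that meet at most once are at distance at most two. Thus
\begin{equation}\label{Eq:Twice}
i(u,\lambda)\geq2.
\end{equation}

Suppose that $i\neq a$ and that $x_i$ meets $s_a$ before it meets $J$. Follow $x_i$ to its first point on $s_a$, and return to $p$ along $s_a$. This unicorn can be pushed off $\lambda$, contradicting~\eqref{Eq:Twice}. So no $x_i$ crosses $s_a$ before meeting $J$. It follows that an $x_i$ disjoint from $J$ could be pushed off $\lambda$, which again contradicts~\eqref{Eq:Twice}.

Finally suppose that $\hat s_i$ meets $\hat s_j$, where $i\neq j$. Follow $\hat s_i$ to its first point on $\hat s_j$, and return along $\hat s_j$. After a small isotopy this unicorn can meet $\lambda$ only at its corner. This contradicts~\eqref{Eq:Twice}.
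\end{proof}

\subsection{Forks}

Pass to the universal cover. Fix a lift of the corner $c$, with ideal vertex $\tilde p$. Let $\tilde s_1,\dots,\tilde s_k$ be the lifts of the $s_i$ that start in this corner. We reindex so that they are ordered from left to right.

The \emph{edges} are the lifts of the loops of $\calT$. All of the $\tilde s_i$ meet the edge opposite $\tilde p$. For $1\leq i<k$, consider the last edge met by both $\tilde s_i$ and $\tilde s_{i+1}$. A segment of this edge, together with initial parts of $\tilde s_i$ and $\tilde s_{i+1}$, bounds a closed geodesic triangle $B_i$. We call the segment the \emph{mouth} of $B_i$, and we call the other two sides \emph{long}.

\begin{lemma}\label{Lem:Empty}
The lifts of $\hat s_1,\dots,\hat s_k$ meet $B_i$ only along its long sides.
\end{lemma}

\begin{proof}
An edge that meets $B_i$ passes through both long sides. A lift of $J$ is a ray in an edge. If it met $B_i$ then it would meet a long side. But $s_i$ and $s_{i+1}$ are disjoint from $J$. So no lift of $J$ meets $B_i$.

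Now let $\sigma$ be a lift of some $\hat s_j$, other than the two containing the long sides. By Lemma~\ref{Lem:Disjoint} it is disjoint from those sides. Its finite endpoint lies on a lift of $J$, and so lies outside $B_i$. It crosses the mouth at most once. So, if $\sigma$ meets $B_i$, it must issue from $\tilde p$ between the long sides. This is impossible because $\tilde s_i$ and $\tilde s_{i+1}$ are consecutive.
\end{proof}

\begin{lemma}\label{Lem:Fork}
Both $\tilde s_i$ and $\tilde s_{i+1}$ continue beyond the mouth of $B_i$.
\end{lemma}

\begin{proof}
The lifts of $o$ meet $B_i$ in segments, each joining the two long sides. These segments pair the crossings of $x_i$ and of $x_{i+1}$ with $o$, up to and including the mouth. By Lemma~\ref{Lem:Empty} they project to disjoint intervals of $o$. So the pairing preserves the order along $o$, as well as the order along the loops.

A crossing is the corner of a unicorn exactly when it comes earlier along $o$ than all previous crossings of the same loop. So corners are paired with corners. Paired unicorns are homotopic across $B_i$. Thus the unicorn paths from $o$ to $x_i$ and to $x_{i+1}$ agree as far as the mouth. If either $\tilde s_i$ or $\tilde s_{i+1}$ ended there, we would have $\ell(x_i)=\ell(x_{i+1})$.
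\end{proof}

So $\tilde s_i$ and $\tilde s_{i+1}$ enter a common region through the mouth, and they leave it by different sides. Let $\Theta_i$ be the image of this region in $S$.

\begin{proof}[Proof of Proposition~\ref{Prop:Count}]
We show that $\Theta_0,\Theta_1,\dots,\Theta_{k-1}$ are distinct triangles.

The loops of $\calT$ cut the $\hat s_j$ into disjoint oriented \emph{strands}. There are $k$ initial strands, running from $c$ to the opposite side of $\Theta_0$. Every other strand has both endpoints on the sides of its region. By Lemma~\ref{Lem:Empty}, no strand has an endpoint in the interior of a mouth. Fix $i\geq1$.

Suppose that $\Theta_i$ is a monogon. Its strands are nested arcs around the puncture. The two strands starting at the ends of the mouth go around the puncture in opposite directions. So the mouth contains the interval between the endpoints of the innermost strand, and hence equals it. Then this one strand lies in both $s_i$ and $s_{i+1}$, a contradiction.

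So $\Theta_i$ is a triangle. Let $e$ be the side containing the mouth. The two strands starting at the ends of the mouth cut off the two corners adjacent to $e$, and both are directed away from $e$. Since the mouth contains no other endpoints, each is the farthest from its corner among the strands cutting off that corner.

Suppose that $\Theta_j=\Theta_i$ for some $j\geq1$. If the two mouths lie in the same side, then they determine the same two strands, and so $j=i$. If they lie in different sides, consider the corner between these sides. The farthest strand cutting it off is directed away from both sides, which is impossible.

Finally suppose that $\Theta_i=\Theta_0$. No strand cuts off $c$, as it would cross the initial strands. So $e$ is the side opposite $c$. But then the initial strands end in the interior of the mouth, a contradiction.

There are only $t$ triangles, so $k\leq t$.
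\end{proof}

This completes the proof of Theorem~\ref{Thm:Arc}. Kopreski~\cite[Theorem~1.1]{Kop} proves that every non-trivial hyperbolic prescribed arc graph on $S$ has asymptotic dimension at least $-\chi(S)-1$. The graphs $\calA(S,\Delta)$ are among these. We deduce the following.

\begin{corollary}\label{Cor:Arc}
Suppose that $\Delta$ is a non-empty union of boundary components of $S=S_{g,b}$. Then
\[
2g+b-3\;\leq\;\asdim\calA(S,\Delta)\;\leq\;4g+b-3.
\]
In particular, if $S$ is planar then $\asdim\calA(S,\Delta)=b-3$. \qed
\end{corollary}

\section{Bound for the disk graph}

The witnesses for the disk graph need not share a puncture, so we need a different argument. It uses only the properties recorded in Theorem~\ref{Thm:MS}.

\begin{theorem}\label{Thm:General}
Suppose that $\calG$ is a connected hyperbolic graph whose vertices are curves in $S=S_{g,b}$, and whose edges join disjoint curves. Suppose that $\calG$ has enough witnesses. Then
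\[
\asdim\calG\leq 6g+2\max(b,1)-6.
\]
\end{theorem}

\subsection{Separatrices}

If $b>0$, let $P$ be the set of punctures and let $S'=S$. If $b=0$, fix a hyperbolic metric, let $P$ consist of one point lying on no simple closed geodesic, and let $S'=S-P$. In this case we regard curves of $S$ as curves of $S'$ by taking geodesic representatives. This preserves intersection numbers.

Fix an ideal triangulation $\calT$ of $S'$ without self-folded triangles. It now has $t=4g-4+2|P|$ triangles. Choose a \emph{centre} in each, and let $Q$ be the set of centres. Set
\[
S^\circ=S'-Q
\qquad\text{and}\qquad
n=\tfrac32t-|P|=6g+2|P|-6.
\]
Note that $\chi(S')=-t/2$ and $\chi(S^\circ)=-3t/2$. Let $\Lambda$ be the trivalent graph dual to $\calT$, with vertex set $Q$. A \emph{direction} is a half-edge of $\Lambda$. A \emph{spoke} is an arc, inside a triangle, from the centre to an ideal vertex.

Put a multicurve $x$ in normal position with respect to $\calT$. Draw each normal arc so that it separates its corner from the centre. This defines a multicurve $x^\circ$ in $S^\circ$. Two normal arcs drawn in this way need cross only if their endpoints are linked. So, starting with $x$ and $y$ in minimal position and redrawing inside each triangle, we find that
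\begin{equation}\label{Eq:Lift}
i(x^\circ,y^\circ)=i(x,y).
\end{equation}

Suppose that $x$ is a curve. It cuts each triangle into a \emph{central piece}, containing the centre, and some \emph{strips}. A strip lies either between two parallel normal arcs or between a normal arc and its ideal vertex.

\begin{definition}
Suppose that $v$ is a direction at a centre $q$. Start at $q$ and leave the central piece through the side given by $v$. Follow strips until entering a central piece, and stop at its centre. The result is the \emph{separatrix} $\rho_v(x)$.
\end{definition}

A separatrix is an arc in $S^\circ$ disjoint from $x^\circ$. It also determines a reduced edge path in $\Lambda$. When we speak of its \emph{prefixes} we mean the non-trivial initial subpaths of this path, including the whole path.

The separatrices of $x$ form a trivalent graph $\Sigma(x)\subset S'$ with vertex set $Q$. Its complementary faces are an annulus around $x$ and a punctured disk around each point of $P$. We call a separatrix \emph{short} if it lies in the boundary of one of these punctured disks. A short separatrix crosses each edge of $\calT$ at most twice. The boundaries of the punctured disks are independent modulo two, because these are not all of the faces. So $x$ has at least $|P|$ short separatrices, counted without orientation.

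\begin{lemma}\label{Lem:Nested}
Suppose that $x$ and $y$ are disjoint curves. Then one of $\rho_v(x)$ and $\rho_v(y)$ is a prefix of the other.
\end{lemma}

\begin{proof}
If not, then they agree along a path $w$, after which $\rho_v(x)$ turns left, say, and $\rho_v(y)$ turns right. As $\rho_v(x)$ turns left it has a normal arc of $x$ immediately on its right. Follow this strand of $x$ backwards. It stays beside the separatrix until the starting triangle, where it cuts off the corner to the right of $v$. So $x$ contains a path that joins $w$ from the right and leaves it to the left. Similarly, $y$ contains a path that joins $w$ from the left and leaves it to the right. The corresponding lifts of $x$ and $y$ to the universal cover of $S'$ have linked endpoints. Thus $i(x,y)>0$.
\end{proof}

\begin{lemma}\label{Lem:Prefix}
Suppose that $u=\rho_v(z)$ is a prefix of $\rho=\rho_v(x)$. Then, as an arc in $S^\circ$, it is a unicorn of $\rho$ and a spoke.
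\end{lemma}

\begin{proof}
Let $q'$ be the last vertex of $u$. Let $u_0$ be the part of $u$ up to its last crossing with $\calT$, and let $\rho_0$ be the corresponding part of $\rho$. Both are embedded, start at the same centre, and cross the same sequence of edges. It follows by induction that they are normally isotopic. Indeed, each new normal arc must be parallel to the earlier ones that cut off the same corner, and must be nearer to that corner than all other earlier strands. So the position of its first endpoint determines the position of its second.

If $\rho$ also stops at $q'$ then $u$ and $\rho$ are isotopic, and we are done. Otherwise $\rho$ continues along a normal arc. Let $\eta$ be the spoke from $q'$ to the corner that this arc cuts off. Since $u$ reaches $q'$ without crossing $u_0$, no strand of $\rho_0$ separates the normal arc from $q'$. So following $\rho$ to its next crossing with $\eta$, and then following $\eta$ to $q'$, gives an embedded arc isotopic to $u$. Finally, $\rho$ and $\eta$ are in minimal position because the edge path of $\rho$ is reduced.
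\end{proof}

We call an essential subsurface $Z\subset S^\circ$ \emph{substantial} if the image of $\pi_1(Z)$ in $\pi_1(S')$ is non-abelian.

\begin{lemma}\label{Lem:Outer}
Suppose that $Z$ is substantial. Then there is a direction $v$ so that $\rho_v(x)$ cuts $Z$ for every curve $x$.
\end{lemma}

\begin{proof}
If some centre is a puncture of $Z$, then any direction at that centre will do. So suppose that all centres lie in components $C$ of $S'-Z$. Each such $C$ is either a disk or is $\pi_1$--injective in $S'$. The union of $Z$ with the disk components has negative Euler characteristic. So, summing over the components that are not disks, we have
\begin{equation}\label{Eq:Euler}
\sum_C|\chi(C)|<t/2.
\end{equation}

Suppose, for a contradiction, that every direction starts some separatrix missing $Z$. Fix a component $C$ containing a centre. Let $V$ be the set of centres in one lift of $C$ to the universal cover of $S'$. We regard $V$ as a set of vertices of the tree $\widetilde\Lambda$. By assumption, every direction at every point of $V$ points towards another point of $V$. So the convex hull of $V$ has no leaves, and each point of $V$ is trivalent in it.

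The quotient of the hull by $\pi_1(C)$ is a finite graph without leaves. It has fundamental group $\pi_1(C)$, and it has at least $|Q\cap C|$ trivalent vertices. Thus $C$ is not a disk, and $|\chi(C)|\geq|Q\cap C|/2$. Summing over $C$ contradicts~\eqref{Eq:Euler}.
\end{proof}

\subsection{Witnesses in the marked surface}

We next transfer the witnesses for $\calG$ from $S$ to $S^\circ$.

\begin{lemma}\label{Lem:Marked}
For every $K$ there is a $T$ as follows. Suppose that $x,y\in\calG$ and $d(x,y)\geq T$. Then there is a substantial subsurface $Z\subset S^\circ$, with $\xi(Z)\geq1$, so that
\begin{enumerate}
\item $z^\circ$ cuts $Z$ for every $z\in\calG$,
\item the map $z\mapsto\pi_Z(z^\circ)$ is aligned, with constants independent of $K$, $x$, and $y$, and
\item $d_Z(x^\circ,y^\circ)\geq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a witness from the family in Definition~\ref{Def:Enough}. Let $X^\circ\subset S^\circ$ be the corresponding subsurface, bounded by $(\bdy X)^\circ$. It is a copy of $X$ with at most $t+1$ extra punctures. Only finitely many topological types arise in this way, so all constants below can be chosen independently of $X$.

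A curve in $X^\circ$ \emph{survives} if it is essential and non-peripheral in $X$. Let $\calK$ be the graph of surviving curves, where two are adjacent if they meet at most $m$ times. The pure mapping class group of $X^\circ$ is finitely generated and has finitely many orbits of curves. So we may choose $m\geq2$ to make $\calK$ connected.

Suppose that $Z$ is a witness for $\calK$. No component of $\bdy Z$ survives, so each bounds a disk or a boundary collar in $X$. Also, $Z$ cannot lie in such a disk or collar, since some surviving curve would then miss it. So $Z$ is obtained from $X$ by removing disks, collars, and punctures. Hence $Z$ is substantial, it contains a surviving curve, and $\xi(Z)\geq1$. In particular no two witnesses are disjoint. By Theorem~\ref{Thm:Vokes}, the graph $\calK$ is hyperbolic and has enough witnesses.

By~\eqref{Eq:Lift}, the map $\gamma\mapsto\gamma^\circ$ from $\calC(X)$ to $\calK$ is Lipschitz. Forgetting the extra punctures gives a Lipschitz left inverse. So it is a quasi-isometric embedding. Therefore, for each witness $Z$ for $\calK$, the composition
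\[
\calG\longrightarrow\calC(X)\longrightarrow\calK\longrightarrow\calC(Z)
\]
is aligned.

We claim that this composition is a bounded distance from $z\mapsto\pi_Z(z^\circ)$. This is clear for $z$ contained in $X$. Otherwise, each $\gamma\in\pi_X(z)$ is disjoint from some arc of $z\cap X$. By~\eqref{Eq:Lift} we may draw $z^\circ$ and $(\gamma\cup\bdy X)^\circ$ so that they are in minimal position even as multicurves in $S$. Then $\gamma^\circ$ is disjoint from a component of $z^\circ\cap X^\circ$ that is essential in $X$. That component cuts $Z$, by our description of $Z$. So $z^\circ$ cuts $Z$, and $d_Z(z^\circ,\gamma^\circ)$ is bounded. This proves the claim, and with it (1) and (2).

Finally, if $T$ is large then we may choose $X$ so that $d_X(x,y)$ is large. The images of $x$ and $y$ in $\calK$ are then far apart. Since $\calK$ has enough witnesses, we may choose $Z$ satisfying (3).
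\end{proof}

\subsection{Shallow separatrices}

Fix a basepoint $o\in\calG$ and a scale $R$. Set $R'=(n+1)R$. Let $K$ be large in terms of $R'$; how large is determined in the next proof. Let $T$ be given by Lemma~\ref{Lem:Marked}, and set $D=4T+2R$.

Fix a shell $Y=\calG(r,R)$. If $r<T$ then $Y$ has diameter at most $D$. So suppose that $r\geq T$.

\begin{definition}
Suppose that $w$ is a reduced edge path in $\Lambda$ starting in the direction $v$. Let $Y_w$ be the set of $x\in Y$ for which $w$ is a prefix of $\rho_v(x)$. We call $w$ \emph{shallow} if $Y_w$ has diameter greater than $D$. Otherwise we call $w$ \emph{deep}.
\end{definition}

\begin{proposition}\label{Prop:Miss}
For each $x\in Y$ there is a substantial subsurface $Z$ with the following property. If $z\in\calG$ and $d(x,z)\leq R'$, then every short or shallow separatrix of $z$ misses $Z$.
\end{proposition}

\begin{proof}
Let $y$ be the point of $[x,o]$ at distance $T$ from $x$. Let $Z$ be given by Lemma~\ref{Lem:Marked}, and write $f(z)=\pi_Z(z^\circ)$. In this proof, bounds are independent of $K$, $r$, and $x$.

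Suppose that $u=\rho_v(z)$ is short or shallow, and that it cuts $Z$. Since $u$ is disjoint from $z^\circ$, and since $f$ is coarsely Lipschitz, the distance from $\pi_Z(u)$ to $f(x)$ is bounded in terms of $R'$.

We claim that there is an $x'\in\calG$ so that $(o|x')_x\geq T$ and so that $\pi_Z(u)$ is a bounded distance from $[f(o),f(x')]$. If $u$ is short then $i(u,o^\circ)$ is bounded, and we take $x'=o$. If $u$ is shallow then there is an $x'\in Y_u$ with $d(x,x')>D/2$. As $x$ and $x'$ lie in the same shell, we have
\[
(o|x')_x\geq\tfrac12(D/2-R)=T.
\]
By Lemma~\ref{Lem:Prefix}, the arc $u$ is a unicorn of $\rho_v(x')$ and a spoke. The former is disjoint from $(x')^\circ$. The latter has bounded intersection with $o^\circ$. So the claim follows from Lemma~\ref{Lem:UnicornProject}.

Since $(o|x')_x\geq T$, the point $y$ is a bounded distance from $[x,x']$. As $f$ is aligned, $f(y)$ is a bounded distance from both $[f(x),f(o)]$ and $[f(x),f(x')]$. Also, $f(y)$ is at distance at least $K$ from $f(x)$. So the Gromov product of $f(o)$ and $f(x')$ at $f(x)$ is at least $K$ minus a bounded error. This product is a lower bound for the distance from $f(x)$ to $[f(o),f(x')]$. But we have just bounded that distance in terms of $R'$. For $K$ sufficiently large this is a contradiction.
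\end{proof}

\subsection{Colouring a shell}

Suppose that $W$ is a set of arcs in $S^\circ$. Take the complement of the subsurface that they fill, and discard the components of non-negative Euler characteristic. Call the result $N(W)$. Up to isotopy, it contains every essential subsurface of negative Euler characteristic that is missed by all of $W$.

If $W\subset W'$ then $N(W')\subset N(W)$. These are equal unless some arc of $W'$ cuts $N(W)$. In that case $|\chi(N(W'))|<|\chi(N(W))|$, since cutting along an essential arc raises the Euler characteristic by one and creates no disks.

Suppose that $x\in Y$ and $0\leq j\leq n$. Let $W_j(x)$ be the set of all short or shallow separatrices of vertices within distance $(j+1)R$ of $x$. Set $N_j(x)=N(W_j(x))$. Thus
\[
N_0(x)\supset N_1(x)\supset\dots\supset N_n(x).
\]

\begin{lemma}\label{Lem:Stable}
There is a $j\in\{0,\dots,n-1\}$ with $N_j(x)=N_{j+1}(x)$.
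\end{lemma}

\begin{proof}
The set $W_0(x)$ contains at least $|P|$ edges of $\Sigma(x)$. Cutting $S^\circ$ along these creates no disks, because each resulting piece contains a face of $\Sigma(x)$. So $|\chi(N_0(x))|\leq 3t/2-|P|=n$. On the other hand, $N_n(x)$ contains the subsurface given by Proposition~\ref{Prop:Miss}. So $|\chi(N_n(x))|\geq1$. Hence the $n$ inclusions cannot all be strict.
\end{proof}

We define the \emph{colour} of $x$ to be the least such $j$. An \emph{$R$--chain} is a sequence of points of $Y$ in which consecutive terms are within distance $R$.

\begin{proposition}\label{Prop:Chain}
Suppose that $x$ and $x'$ are joined by an $R$--chain whose points all have the same colour. Then $d(x,x')\leq D$.
\end{proposition}

\begin{proof}
Let $x=x_0,x_1,\dots,x_k=x'$ be the chain, and let $j$ be its colour. Since $W_j(x_{i+1})\subset W_{j+1}(x_i)$, we have
\[
N_j(x_i)=N_{j+1}(x_i)\subset N_j(x_{i+1}).
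\]
The reverse inclusion holds by symmetry. So $N=N_j(x_i)$ does not depend on $i$.

Let $Z$ be the subsurface given by Proposition~\ref{Prop:Miss} for $x$. Then $Z\subset N_n(x)\subset N$. Let $v$ be the direction given by Lemma~\ref{Lem:Outer} for $Z$.

Join consecutive points of the chain by geodesics, to obtain a path in $\calG$ from $x$ to $x'$. Each vertex $z$ of this path is within $R$ of some $x_i$. If $\rho_v(z)$ were shallow then it would lie in $W_j(x_i)$. It would then miss $N$, and hence miss $Z$, contrary to the choice of $v$. So $\rho_v(z)$ is deep, and it has a shortest deep prefix.

By Lemma~\ref{Lem:Nested}, adjacent vertices of the path have the same shortest deep prefix. So there is a single deep path $w$ with $x,x'\in Y_w$. Thus $d(x,x')\leq D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:General}]
Partition $Y$ by declaring two points equivalent if they are joined by an $R$--chain of a single colour. By Proposition~\ref{Prop:Chain} the parts have diameter at most $D$, and $D$ does not depend on $r$. A set of diameter at most $R$ meets at most one part of each colour, and there are $n$ colours. By Lemma~\ref{Lem:Shell} we have $\asdim\calG\leq n$.
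\end{proof}

\begin{corollary}\label{Cor:Disk}
Suppose that $M$ is a non-trivial spotless compression body whose upper boundary is $S=S_{g,b}$. Then
\[
\asdim\calD(M,S)\leq
\begin{cases}
6g+2b-6, & \text{if } b>0,\\
6g-4, & \text{if } b=0.
\end{cases}
\]
If $M$ is a handlebody and $S=\bdy M$, then also $\asdim\calD(M,S)\geq g-2$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorems~\ref{Thm:MS} and~\ref{Thm:General}.

For the lower bound we may assume that $g\geq3$. Write $M=F\times[0,1]$, where $F=S_{0,g+1}$. The map $\alpha\mapsto\alpha\times[0,1]$ from $\calA(F)$ to $\calD(M,S)$ is simplicial. Both $F\times\{1\}$ and its complement in $S$ are incompressible in $M$. So the boundary of any essential disk, in minimal position, meets $F\times\{1\}$ in a non-empty collection of essential arcs. Disjoint disks give disjoint arcs. Choosing one such arc for each disk therefore gives a Lipschitz left inverse to our map. So $\calA(F)$ embeds quasi-isometrically in $\calD(M,S)$. By Corollary~\ref{Cor:Arc} we have $\asdim\calA(F)=g-2$.
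\end{proof}

\end{document}
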